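# Least repetitive quaternary rich words: a hand proof from one finite check

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořáková, Mol and Pelantová described all infinite 53/25-power-free rich words over four letters. We simplify their proof using a recursion on palindromes and one lemma about palindromes with at most five returns. Everything is proved by hand except one initial computer search, whose outcome we take from their paper.

## 1. Results

A word is *rich* if each factor of length n contains n distinct nonempty palindromes. The least critical exponent of an infinite rich word was found for two letters by Currie, Mol and Rampersad [4], and for three letters by Currie, Mol and Peltomäki [3].

Let φ(j) = 0(j+1) for 0 ≤ j ≤ 5 and φ(6) = 066, and let **u** be the fixed point of φ. Let Λ ≈ 2.106919 be the positive root of Λ⁴ = 2Λ³ + 1. The asymptotic critical exponent of **u** is 1 + 1/(3−Λ) ≈ 2.11972 [6]. The morphisms π₁, …, π₇ are recalled in Section 2.

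**Structure Theorem** ([7, Theorem 1.5]). *Up to a permutation of the letters, every infinite 53/25-power-free rich word over {0,1,2,3} contains all factors of some πᵢ(**u**). Each πᵢ(**u**) is rich, has critical exponent 1 + 1/(3−Λ), and is G-rich for a group G generated by two involutive antimorphisms.*

The proof in [7] is the only one I know of. It has three stages.

1. A backtracking search forces one of seven long factors.
2. Further computations force the rest of the language. They use searches for return words, a theory of "persistent repetitions", 203 compatible sets, and 7·202 more backtracking searches.
3. An analysis of bispecial factors gives the properties of π₁(**u**). The other six cases are omitted as analogous.

**What is new.** We replace stages 2 and 3 by computer-free proofs of the following theorems, treating all seven words together.

**Theorem A.** *Each πᵢ(**u**) is rich, is G-rich, and has critical exponent 1 + 1/(3−Λ).*

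**Theorem B.** *Each πᵢ(**u**) has an explicit factor Wᵢ, of length at most 228, with the following property. Every uniformly recurrent 53/25-power-free rich word over {0,1,2,3} that contains Wᵢ contains all factors of πᵢ(**u**).*

**Where this falls short.** I have not found a hand proof of stage 1, and I have not rerun that search. The full Structure Theorem needs the following consequence of it.

**Fact S** (computer search in the proof of [7, Lemma 6.2]). *Up to a permutation of the letters, every infinite 53/25-power-free rich word over four letters contains some Wᵢ.*

Theorems A and B do not use Fact S. Together with it they give the Structure Theorem at full strength, because every infinite word contains all factors of some uniformly recurrent word.

**Conventions.** We write ṽ for the reversal of v. A *return* to p is the word from one occurrence of p up to the next. Followed by p, it is a *complete return*. We use two standard facts.

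- The longest palindromic suffix of a finite rich word occurs in it only once [5].
- A word is rich if and only if all complete returns to palindromes are palindromes [8].

## 2. A recursion on palindromes

Let σ exchange 0↔2 and 1↔3. Fix i, take A₀, …, A₃ from the table below, and define

$$B_k=\sigma(A_k)\quad(k\ge0),\qquad A_{k+1}=A_kB_{k-3}A_k\quad(k\ge3).$$

| i | A₀, A₁, A₂, A₃ | s | $B_{s-3},B_{s-2},B_{s-1}$ | c₀, c₁, c₂ |
|---|---|---|---|---|
| 1 | 0, 00, 00100, 001001100100 | 0 | ε, 1, 11 | 1, 2, 5 |
| 2 | 0, 010, 010010, 01001011010010 | 0 | 1, ε, 11 | 1, 3, 6 |
| 3 | 0, 010, 01011010, 0101101001011010 | 0 | 1, 11, ε | 1, 3, 8 |
| 4 | 0, 010, 0110, 01100110 | 2 | ε, 2, 232 | 1, 2, 4 |
| 5 | 00, 0, 010, 01011010 | 2 | 11, 22, 2 | 1, 1, 3 |
| 6 | 0, 00, 00100, 0010110100 | 3 | 2, 22, 22322 | 1, 2, 4 |
| 7 | 0, 010, 01011010, 010110011010 | 3 | 2, 232, 23233232 | 1, 3, 6 |

All these words are palindromes. The fourth column also defines the $B_j$ of negative index, and with them the recursion holds for all k ≥ s. Put

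$$\Pi_k(j)=A_kB_{k-3+j}\qquad(k\ge s,\ 0\le j\le6).$$

The morphism πᵢ of [7] is $\Pi_s$. The recursion gives $\Pi_k\varphi=\Pi_{k+1}$. Hence

$$\mathbf z:=\pi_i(\mathbf u)=\Pi_k(\mathbf u)=\lim_m A_m .$$

The word **z** is uniformly recurrent, since φ is primitive. Its language is closed under reversal and under σ.

We take **Wᵢ = A₄B₆ for i ≤ 3** and **Wᵢ = A₆B₆ for i ≥ 4**. The search in [7] forces $\pi_i(\varphi^4(5))=A_{s+4}B_{s+6}$, which contains Wᵢ.

Let $a_m=|A_m|$. Let $c_m$ be the length of the longest common prefix of $B_m\mathbf z$ and σ(**z**). For m ≥ 3, σ(**z**) begins with $B_mA_{m-3}B_m$. Induction therefore gives

$$c_m=a_m+c_{m-3}<2a_m\le a_{m+1}\qquad(m\ge3).$$

In particular c₀ ≤ c₁ < c₂ < ⋯. For k ≥ 3 we have two further facts.

**(F1)** *If k−3 ≤ m < m′ ≤ k+3, then $B_mA_k$ and $B_{m'}A_k$ agree in their first $c_m$ letters and differ in the next.*

Both words are longer than $c_m$, and $c_m<c_{m'}$. The one exception, i = 5 with (m,m′) = (0,1), is immediate from the table.

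**(F2)** *In $\mathbf z=\Pi_k(\mathbf u)$, the word $A_k$ occurs only at the starts of the images of letters.*

For k = 3, the words B₀, …, B₆ contain only shorter factors over {0,1}. If (F2) holds for k, then $A_{k+1}=\Pi_k(0)A_k$ occurs only at the letters 0. These are the starts of the φ-images in **u**, so (F2) holds for k+1.

Thus every $A_k$ has returns of different lengths, and **z** is aperiodic. Note also that the two-letter factors of **u** are 0j and j0 for j ≠ 0, together with 66.

A *block* is a maximal factor over {0,1} or over {2,3}. The blocks of **z** = Π₃(**u**) are the $A_j$ and $B_j$ with j ≤ 3. Those with j ≤ 2 are *small*. A small block always lies between two copies of A₃ or two copies of B₃. Two properties are read off the table, row by row.

**(T1)** No block has a factor of exponent greater than 2.

**(T2)** The distinct nonempty prefixes of A₀, …, A₃ have distinct longest palindromic suffixes.

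For example, for i = 4 these suffixes are 0, 1, 010, 11, 0110, 00, 1001, 110011 and 01100110.

## 3. Proof of Theorem A

### 3.1 The critical exponent

Put θ = Λ³/(Λ³−1) = 1/(3−Λ) and $e_k=2c_k-a_k$. For k ≥ 3,

$$e_k=a_k+2c_{k-3},\qquad e_k-e_{k-3}=a_k+a_{k-3}.\tag{1}$$

**Lemma 1.** *The sequence $e_{k+3}-\Lambda^3e_k$ is positive and bounded.*

*Proof.* Since $a_{k+4}=2a_{k+3}+a_k$, equation (1) shows that $f_k=e_{k+4}-2e_{k+3}-e_k$ has period 3. Put $q_k=(9f_k+3f_{k+1}+f_{k+2})/26$. Then $h_k=e_k+q_k$ satisfies $h_{k+4}=2h_{k+3}+h_k$.

The sequence $y_k=h_{k+3}-\Lambda^3h_k$ has no $\Lambda^k$ component. Dividing x⁴−2x³−1 by x−Λ gives

$$y_{k+3}=-\Lambda^{-3}y_{k+2}-\Lambda^{-2}y_{k+1}-\Lambda^{-1}y_k .$$

The absolute values of the coefficients sum to less than 1. So $|y_k|\le Y:=\max(|y_3|,|y_4|,|y_5|)$ for k ≥ 3. With Λ³ ≈ 9.352845 we obtain the following values.

| i | e₀, …, e₈ | 26q₀, 26q₁, 26q₂ | Y < |
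|---|---|---|---|
| 1 | 1, 2, 5, 14, 29, 62, 135, 284, 599 | 12, 36, 56 | 1.3 |
| 2 | 1, 3, 6, 16, 35, 73, 158, 334, 703 | 24, 20, 60 | 1.0 |
| 3 | 1, 3, 8, 18, 39, 85, 180, 380, 803 | 32, 44, 28 | 1.4 |
| 4 | 1, 1, 4, 10, 21, 45, 96, 202, 427 | 8, 24, 20 | 2.2 |
| 5 | 0, 1, 3, 10, 20, 43, 95, 200, 422 | 12, 36, 56 | 2.4 |
| 6 | 1, 2, 3, 12, 25, 52, 115, 242, 509 | 8, 24, 72 | 0.5 |
| 7 | 1, 3, 4, 14, 31, 65, 140, 296, 623 | 24, 20, 60 | 4.3 |

Now $e_{k+3}-\Lambda^3e_k=(\Lambda^3-1)q_k+y_k$, which is bounded. It is positive for k ≥ 3 because (Λ³−1)/26 > 0.32. For k ≤ 2 the table gives $e_{k+3}\ge10e_k$ and $e_{k+3}>0$. ∎

Work in a two-sided word with the same factors as **z**. Let a nonempty word w occur at two positions D > 0 apart. We show that |w| ≤ θD. Extend w on both sides as long as the two occurrences agree. This stops, since **z** is uniformly recurrent and aperiodic.

*Suppose w contains neither A₃ nor B₃.* If w met three blocks, the middle one would be small, and by maximality w would contain its neighbours. So w meets at most two blocks. If it meets two, it cannot overlap itself. If it meets one, (T1) prevents the two occurrences from overlapping. Hence |w| ≤ D.

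*Otherwise*, take the largest k such that w contains $A_k$ or $B_k$. By symmetry assume it contains $A_k$. By (F2), the two copies of this $A_k$ lie at boundaries x|y and x′|y′ between letters of **u**.

We have y ≠ y′. Indeed, if y = y′ ≥ 4, then maximality puts $B_{k+1}$ in w. If y = y′ ≤ 3, then this letter or the next is 0 at both places, which puts $A_{k+1}$ in w. Similarly x ≠ x′. By (F1),

$$|w|=a_k+c_{k-3+\min(x,x')}+c_{k-3+\min(y,y')}.$$

Both minima are at most 3, since w does not contain $B_{k+1}$. There are two cases.

- One boundary is 6|6. Then $D\ge a_k+a_{k+3}>5a_k>|w|$.
- The boundaries are 0|j and j′|0. Then $|w|=e_k$. Also D is at least the shortest image length, which is $e_k-e_{k-3}$ by (1). Lemma 1 gives |w|/D < θ. The only exception is i = 5, k = 3, where the shortest image has length 9 and |w|/D ≤ 10/9 < θ.

Conversely, the boundaries on the two sides of a letter 0 give $|w|/D=e_k/(e_k-e_{k-3})$. This tends to θ by Lemma 1. So the critical exponent is 1 + θ.

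### 3.2 Richness

Call a palindrome *good* if all its complete returns are palindromes. Goodness is preserved by σ. A palindrome is also good if each of its occurrences is central in an occurrence of one fixed good palindrome.

By (F2), $A_k$ and $B_k$ are good for k ≥ 3. So is $A_kB_mA_k$ for k−3 ≤ m ≤ k, by induction on m−k. It either equals $A_{k+1}$ or is always central in $A_{k+1}B_mA_{k+1}$.

Let w be a nonempty palindromic factor.

*Suppose w contains A₃ or B₃.* Choose k as in §3.1, and assume w contains $A_k$. Three occurrences of $A_k$ in w would span a letter 0 or 6, contradicting the choice of k.

- If there are two occurrences, then w is always central in the same word $A_{k+1}B_mA_{k+1}$, where k−2 ≤ m ≤ k.
- If there is one, write $w=\tilde vA_kv$. When $|v|\le c_{k-3}$, every occurrence of $A_k$ extends to w, so the complete returns are the palindromes $\tilde vA_kB_mA_kv$. Otherwise (F1) forces the boundary 6|6, and w is always central in $B_{k+4}$.

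In each case w is good.

*Suppose w contains neither.* If w meets several blocks, it meets exactly three. It is then always central in the same word $A_3B_jA_3$ or $B_3A_jB_3$ with j ≤ 2, so it is good.

It remains, by symmetry, to treat w over {2,3}. By (T2), the blocks are rich. Also by (T2), all blocks containing w share the prefix v that ends at their first w. So a complete return to w either is a palindrome inside one block, or equals ṽXv, where X separates consecutive blocks beginning with v.

By (F1), these blocks are either a single $B_j$, or all of $B_j,\dots,B_3$ for some j ≤ 2. In the first case X is a palindrome, because $A_3B_jA_3$ (for j ≤ 2) and B₃ are good.

In the second case, X is A₀, A₁ or A₂, or X = Π₃(t)A₃, where t separates consecutive letters ≥ j of **u**. Then t ∈ {ε, 0, 010}, so X is again a palindrome. Hence **z** is rich.

### 3.3 G-richness

We argue as in [7]. Let S be reversal composed with σ, and let G be generated by reversal and S. Let 𝒞(n), 𝒫(n) and $\mathcal P_S(n)$ count the factors, palindromes and S-fixed factors of length n.

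The language is closed under both antimorphisms, they commute, and σ fixes no letter. Under these hypotheses, [9] gives for n ≥ 1

$$\mathcal P(n)+\mathcal P(n+1)+\mathcal P_S(n)+\mathcal P_S(n+1)\le\mathcal C(n+1)-\mathcal C(n)+4 .$$

G-richness means that equality holds.

For a rich word whose language is closed under reversal, 𝒫(n) + 𝒫(n+1) = 𝒞(n+1) − 𝒞(n) + 2 by [2]. The factors $A_kB_k$ and $B_kA_k$ are S-fixed and have different centres. They give two S-fixed factors of every positive even length, so equality holds. ∎

## 4. Palindromes with at most five returns

From now on **x** is a two-sided, uniformly recurrent, 53/25-power-free rich word. Put **C = 25/3**. A word with period D and length 2D + e has *excess* e. It is forbidden in **x** when **D ≤ Ce**.

The *graph* of a sequence joins two distinct symbols when they are adjacent somewhere in it. Part (a) of the next lemma is from [2], and part (b) is the Compatibility Lemma of [7]. We include the short proofs.

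**Lemma 2.**

(a) *A factor of **x** that is longer than v, begins with ṽ, ends with v, and has no other occurrence of either, is a palindrome.*

(b) *If two complete returns to a palindrome p contain a palindrome m, they agree up to the end of their first m.*

(c) *Suppose that in a uniformly recurrent sequence, consecutive occurrences of each symbol are separated by a palindrome. Then its graph is a tree.*

*Proof.* (a) The longest palindromic suffix occurs only once, so it is longer than v. It therefore begins with ṽ and is the whole factor.

(b) This is clear if one of p and m contains the other. Otherwise each occurrence of m lies in exactly one complete return to p. Take two successive complete returns containing m. The last m of the first and the first m of the second bound a palindrome. So the word from that last m through the next p is the reversal of the word from the preceding p through that first m. Complete returns to p are palindromes, so the two prefixes agree. The general case follows by transitivity.

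(c) Read the sequence from some position. When an edge is first crossed, from a to b, the symbol b is new. Otherwise the palindrome b⋯ab would have begun with ba. So the connected graph has one edge fewer than it has vertices. ∎

The next lemma replaces the backtracking searches of stage 2. The idea of passing repeatedly to complete returns to force a repetition comes from [9].

**Lemma 3.** *No palindromic factor p of **x**, of length n ≥ 1, has all three of these properties:*

- *it has at most five returns;*
- *each return has length at most Cn;*
- *if there are five returns, their total length is at most 2Cn.*

*Proof.* Take such a p with the fewest returns, and code **x** by its sequence of complete returns to p. We use the same letter for a symbol and for the length of its return. By Lemma 2(c), the graph of the code is a tree T.

The factors aa and ababa of the code are forbidden, since they give excess n and n+a. Also a+n < 53a/25, so every symbol satisfies a > 25n/28.

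Each symbol c represents a palindrome of length n+c. Its returns are words cW, where W is a palindromic walk in one component of T−c. The walk starts and ends at the neighbour a of c. For small components the possibilities are as follows.

| Component | Possible W | Length at most |
|---|---|---|
| a, or a–b, or b–a–d | a, aba, ada, abadaba, adabada | 4a + 3Cn |
| a–b–d, provided a+2b+d ≤ C(n+a) | a, aba, abdba, ababdbaba | 4(a+b+d) |

Indeed, the two end vertices of a three-vertex path must be visited alternately. Any further palindromic walk then contains one of the forbidden words ababa, (abad)²aba, (adab)²ada or (abdb)²a.

In each listed walk the middle symbol occurs only once. By Lemma 2(b), it determines the return. So if all components of T−c appear in the table, then c has fewer returns than p, and hence at most four. It suffices to find such a c whose returns have length at most C(n+c).

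Choose a vertex v such that each component of T−v has at most two vertices. Call a component a–b, with a adjacent to v, *long* if

$$v+2a+b>C(n+v).$$

If no component is long, take c = v.

Otherwise take c = a, where a–b is long. Then a > 11v/3 and 2a+b > 14.8n. We need every walk W to have length at most Cn + 22a/3. This is clear for the component {b}.

If the component of v belongs to the first row, its walks have length at most

$$4v+3Cn<Cn+23v<Cn+22a/3 .$$

Otherwise that component is a path v–x–y, and there are five symbols, of total length L ≤ 2Cn. If x–y were also long, adding the two inequalities would give

$$2L>2Cn+2Cv+b+y>2Cn+(2C+2)\tfrac{25}{28}n=4Cn,$$

which is false. So the second row applies. Finally v+x+y ≤ 2Cn−a−b < a+2n, so the walks have length less than 4a+8n. This contradicts the choice of p. ∎

## 5. Proof of Theorem B

Suppose **x** is over {0,1,2,3} and contains Wᵢ. For k ≥ 3 write

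$$P=A_k,\qquad Q=B_k,\qquad (g_1,g_2,g_3)=(B_{k-3},B_{k-2},B_{k-1}).$$

An *A-run* is a word PgPg′⋯P whose gaps g, g′, … lie in {g₁, g₂, g₃}. A *B-run* is the σ-image of such a word. The runs P and Q are *trivial*.

Say that **x** *has level k* if it is an alternating concatenation of A-runs and B-runs, and P and Q occur only where displayed. We prove that **x** has every level k ≥ 3. It then contains every $A_k$, which is Theorem B.

### 5.1 Level 3

The word Wᵢ contains 01, 02 and 23. By Lemma 2(c), these are all the edges of the graph of **x**. So a block B over {2,3} lies in a complete return 0B0 to 0. It is therefore a palindrome, with centre m ∈ {2, 3, 22, 33}.

Every return r to m inside B has length at most 8. For a letter this follows from the absence of cubes. Between consecutive occurrences of 22, the words 3 and 33 must alternate, separated by single 2s. Since 32323 is forbidden, the longest possible return is 22323323. The case 33 is symmetric.

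If m occurred again in B, the centre of B would be the forbidden word rrm. So m occurs only once. By Lemma 2(b), B is obtained from any block containing m by reflecting its prefix at the first m. The same holds over {0,1}.

For i ≥ 4, Wᵢ already displays four blocks on each pair of letters. For i ≤ 3 it displays A₃ and B₃, and reflection gives the other blocks in the table. In both cases, every block is some $A_j$ or $B_j$ with j ≤ 3.

The graph of the sequence of blocks is a tree. For i ≥ 4, Wᵢ displays all seven edges $A_3B_j$ and $A_jB_3$.

For i ≤ 3 it displays the edges $A_jB_3$ and A₃B₀. So B₁ and B₂, if present, are leaves. Suppose one of them is attached to $A_j$ with j ≤ 2, and let $B_m$ be the shortest neighbour of $A_j$. Every neighbour of $A_j$ begins and ends with $B_m$. Hence $B_mA_jB_mA_jB_m$ occurs. It has period at most 16 and excess at least 2, which is forbidden.

Thus small blocks are adjacent only to A₃ or B₃, and **x** has level 3.

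### 5.2 The code at level k

Assume **x** has level k, and put $a=a_k$. Record what lies between consecutive copies of P: write j for the gap $g_j$, and ∗ for a B-run. From now on, digits in words refer to this code.

**(C1)** *There is no square tt where t consists of one to four digits.* It would give period at most 8a and excess a.

**(C2)** *The graph of the code is a tree. It is still a tree after 3 and ∗ are merged into one symbol.*

Apply Lemma 2(c). For a digit j, use complete returns to $Pg_jP$. For ∗, use complete returns to Q. For the merged symbol, let v be the prefix of PQ of length $a+c_{k-2}+1$. By (F1), v occurs exactly at the starts of the symbols 3 and ∗, and ṽ exactly at their ends. So Lemma 2(a) applies.

**(C3)** *Except possibly when i ≥ 4 and k = 3, the factor ∗3∗ does not occur.* Here g₃ is a prefix and suffix of Q, and a ≤ 3|g₃|. So g₃Pg₃Pg₃ would occur, and it is forbidden.

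**(C4)** *Except possibly when i ≥ 4 and k ≤ 4, every 2 has a neighbour 1.* Here g₂ is a prefix and suffix of both g₃ and Q, and a ≤ 7|g₂|. A 2 with no neighbour 1 would give the forbidden word g₂Pg₂Pg₂.

Call the A-side *regular* if every edge of the graph contains 1. Each nontrivial A-run then consists of copies of $P'=Pg_1P=A_{k+1}$, separated by g₂ or g₃. Everything above applies equally to the B-side. We show that both sides are regular.

Put k₀ = 4 for i ≤ 3 and k₀ = 6 for i ≥ 4.

**The case k < k₀.** The word Wᵢ contains $A_{k+1}B_{k+1}$, so 1∗ is an edge. If i ≥ 4 and k = 3, it also displays the edges 12 and 13, and we are done.

Otherwise, 12 is an edge whenever 2 occurs. This is visible in A₆ when i ≥ 4 and k = 4, and follows from (C4) in the remaining cases. By (C2), 2 has no other neighbour. An edge 3∗ would exclude the edge 13 and force ∗3∗, contrary to (C3). So the A-side is regular, and the same argument applies to the B-side.

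### 5.3 Regularity for k ≥ k₀

Put $\alpha_j=|g_j|$. Each of g₁, g₂, g₃, Q is a prefix of the next, and

$$\frac a{15}\le\alpha_1\le\frac{\alpha_2}2,\qquad\frac a5\le\alpha_2\le\frac a4,\qquad0.6a-0.7\alpha_2\le\alpha_3\le\frac a2.\tag{2}$$

For k = 4, check this on (α₁, α₂, α₃, a) = (2,5,12,25), (3,6,14,29) and (3,8,16,33). In all other cases α₂/α₁ lies in [2,3], while α₃/α₂ and a/α₃ lie in [2, 2.18]. This follows from the initial lengths and $a_{j+1}/a_j=2+a_{j-3}/a_j$, and it implies (2).

**The possible runs.** By (C1), (C4) and the proof of (C2), consecutive symbols from {3, ∗} are separated by ε, 1, 121 or 212. Also 23∗ and its reversal are forbidden, since g₂Pg₃Pg₃ has period at most 1.5a and excess at least a/5. There are three cases.

- **Type E: 212 occurs.** By (C2), the separators 1 and 121 do not occur. So every 3 lies in 232. By (C1), the nontrivial runs have code 212 or 2123212.
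- **Type F: 212 does not occur, and 3∗ is an edge.** By (C3), 13 is an edge, so 1∗ is not. By (C1), the nontrivial runs have code 313 or 31213.
- **Otherwise the side is regular.** Runs are palindromes, so (C1) leaves the codes 1, 121, 131, 1213121 and 1312131. The code 131 is impossible, because ∗131∗ contains the forbidden word g₃P′g₃P′g₃. Now apply Lemma 2(b) with p = Q and m = Pg₂P. It shows that all the codes lie in {1, 121, 1213121}, or all lie in {1, 1312131}.

Thus each side has at most four runs, all shorter than 10a. Of two different runs on one side, the shorter is a prefix of the longer, except for the two nontrivial runs of type F.

**Claim.** *Suppose the A-side is not regular and B, P, B′ are consecutive runs. Then the B-side has type F, and B and B′ are its two nontrivial runs.*

*Proof.* In **x**, the last P of every A-run is preceded by g₂, and the first is followed by g₂. So g₂PBPB′Pg₂ occurs. If B = B′, this word has period less than 11a and excess a+2α₂ ≥ 1.4a, which is forbidden.

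If the claim fails, we may therefore assume, by reversal, that B is a proper prefix of B′. The gap following B inside B′ is a prefix of P. So g₂PBPB followed by that gap has period a+|B|. The possibilities are:

| Code of B | Period at most | Excess at least |
|---|---|---|
| ε | 2a | α₂ + α₁ |
| 1 | 3.125a | 2α₂ |
| 121 or 212 | 5a + 2.5α₂ | α₂ + α₃ |

Each is forbidden by (2). ∎

Suppose some side is not regular. By the Claim and symmetry, one of the following three cases holds. Each contradicts Lemma 3.

1. **The A-side has type E, and P is not a run.** Let p be the word with code 212, so |p| ≥ 4a. Its returns are among pg₃ and the at most four words pB, with B a B-run. Each has length less than 3.5|p|, and their total is less than 16|p|.

2. **The A-side has type F, and P is not a run.** Then Q has at most five returns. Each has length at most 8.5a, and their total is at most 15a + 4α₁ + 2α₂ + 5α₃ ≤ 18.5a. Every Q extends to p = σ(g₁)Qσ(g₁), which therefore has the same return lengths. Here |p| ≥ 17a/15, so C|p| > 9.4a.

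3. **Both sides have type F, and both P and Q are runs.** The graph of the sequence of runs is a tree. By the Claim it is a path Y–Q–Z–Z′–P–Y′, and the sequence never turns back at P or Q. The word (Z′PY′P)²Z′ is forbidden. So the only returns to the run Z are ZQYQ, ZZ′ and ZZ′PY′PZ′. Hence p = QZQ has at most three returns, of length at most 32a, while |p| ≥ 6a.

So both sides are regular.

### 5.4 Passing to level k+1

We show that the trivial runs P and Q are never adjacent. Suppose they are. Consecutive runs Q, P, Q would give PQPQP, and P, Q, P is excluded in the same way. So Q is adjacent to a nontrivial A-run, and P to a nontrivial B-run.

Merge all nontrivial A-runs into one symbol 𝖠, and all nontrivial B-runs into one symbol 𝖡. Complete returns to P′, σ(P′), QPQ and PQP are palindromes. By Lemma 2(c), the graph is therefore the path 𝖠–Q–P–𝖡. For k < k₀ this contradicts the factor $A_{k+1}B_{k+1}$ of Wᵢ.

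Let k ≥ k₀. Every nontrivial A-run is preceded by PQ and followed by QP. Suppose A, Q, A′ are consecutive runs, with A and A′ nontrivial and, say, |A| ≤ |A′|.

- If A = A′, then PQAQAQP has period less than 11a and excess 3a.
- If A ≠ A′, then A is a prefix of A′, and PQAQA has period at most 5.5a and excess a.

Both are forbidden, and the same holds on the B-side.

So the returns to P′ are among P′g₂, P′g₃ and the words P′QPBPQ, where B is one of at most three nontrivial B-runs. By (2), each has length less than 16a. Their total length is at most

$$5(2.125a)+0.75a+12a+(2.125+4.5+9.5)a=39.5a .$$

Every P′ extends to p = g₂P′g₂, and |p| ≥ 2.4a, so C|p| ≥ 20a. This contradicts Lemma 3.

Hence each trivial run $P=A_k$ lies between two copies of $B_{k+1}$, and each trivial run $Q=B_k$ lies between two copies of $A_{k+1}$. They can therefore be read as gaps at level k+1.

Both $A_{k+1}$ and $B_{k+1}$ occur. Otherwise the one that does occur would have at most three returns, each at most twice its length, contrary to Lemma 3. They occur only where displayed, because P and Q do.

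So **x** has level k+1. This completes the induction and proves Theorem B. ∎

**Consequence.** Theorem A alone shows that the repetition threshold for quaternary rich words, a case of Vesti's problem [10] (see also [1]), is at most 1 + 1/(3−Λ). Theorem B and Fact S give the matching lower bound and the Structure Theorem.

## References

1. A. Baranwal, J. Shallit, *Repetitions in infinite palindrome-rich words*, arXiv:1904.10028.
2. M. Bucci, A. De Luca, A. Glen, L. Q. Zamboni, *A connection between palindromic and factor complexity using return words*, Adv. Appl. Math. 42 (2009); arXiv:0802.1332.
3. J. Currie, L. Mol, J. Peltomäki, *The repetition threshold for ternary rich words*, Electron. J. Combin. 32 (2025); arXiv:2409.12068.
4. J. Currie, L. Mol, N. Rampersad, *The repetition threshold for binary rich words*, Discrete Math. Theor. Comput. Sci. 22 (2020); arXiv:1908.03169.
5. X. Droubay, J. Justin, G. Pirillo, *Episturmian words and some constructions of de Luca and Rauzy*, Theoret. Comput. Sci. 255 (2001).
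6. Ľ. Dvořáková, K. Klouda, E. Pelantová, *The asymptotic repetition threshold of sequences rich in palindromes*, arXiv:2409.06849.
7. Ľ. Dvořáková, L. Mol, E. Pelantová, *An automated approach to structure theorems for minimally repetitive rich words*, arXiv:2611.13676.
8. A. Glen, J. Justin, S. Widmer, L. Q. Zamboni, *Palindromic richness*, European J. Combin. 30 (2009); arXiv:0801.1656.
9. E. Pelantová, Š. Starosta, *Languages invariant under more symmetries: overlapping factors versus palindromic richness*, Discrete Math. 313 (2013); arXiv:1103.4051.
10. J. Vesti, *Rich square-free words*, arXiv:1603.01058.
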